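\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\sech}{\operatorname{sech}}

\title{Control of the median of the false discovery proportion\\ for correlated two-sided tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Hemerik, Solari and Goeman bound the false discovery proportion (FDP) with 50\% confidence, simultaneously over rejection thresholds, by comparing the small $p$-values with the large ones. For one-sided Gaussian tests this is valid under every correlation matrix. We prove that for two-sided tests it is not. With the recommended tuning the error probability can exceed $0.68$, and with other tuning it can be arbitrarily close to one. We then give a valid replacement. Suppose that each null statistic contains independent noise of known size, while the rest of the correlation is arbitrary and unknown. After an explicit correction, whose relative size vanishes for small $p$-values, the two-sided $p$-values satisfy Simes' inequality with constant one, at every level and in every dimension. This gives finite-sample FDP bounds at any confidence level, with the target FDP chosen after seeing the data.
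\\
\\
\emph{keywords:} false discovery proportion; Gaussian dependence; median; post hoc; Simes' inequality
\end{abstract}

\section{Introduction}

A researcher who tests many hypotheses would like to know the false discovery proportion (FDP), the fraction of the rejections that are wrong. The method of Benjamini and Hochberg (1995), BH for short, targets the mean of the FDP at a level fixed in advance. Simultaneous confidence bounds are more flexible, since they remain valid when the rejection threshold or the target FDP is chosen from the data (Goeman and Solari, 2011).

Hemerik, Solari and Goeman (2024) proposed simultaneous bounds with confidence 50\%, which control the median of the FDP (mFDP). They estimate the number of null $p$-values below $t$ by the number of $p$-values above $1-t$, so we call their method the \emph{mirror method}. It is valid whenever the null $p$-values are jointly symmetric about $1/2$. This covers one-sided Gaussian tests with any correlation matrix. Two-sided $p$-values lack this symmetry. Yet most of the simulations in that paper used two-sided tests, and the method was valid in all of them. This leaves the question whether it is valid for correlated two-sided Gaussian tests in general.

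The main alternative is closed testing based on the inequality of Simes (1986), as in Goeman et al.\ (2019). For two-sided Gaussian tests that inequality holds under total positivity (Sarkar, 1998), and it is open for general correlation matrices. Zhang (2026a) proves it at sufficiently small levels in each fixed dimension, and in high dimensions for sparse matrices and small blocks. Wei (2026) proves it for all matrices and levels at the cost of a factor $e$. Simulations can mislead in this area. BH was long believed to control the mean FDP for such tests, and it does not (Dobriban, 2026; Lei, 2026). Mirror thresholds can also fail to control the mean under dependence (Zhang, 2026b).

This paper has two main results. The first is that the mirror method is not valid for two-sided tests (Theorem \ref{thm:mirror}). Independent pairs of strongly correlated statistics suffice to break it. The same examples satisfy Simes' inequality, so the failure is not caused by negative dependence.

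The second is an exact Simes inequality for corrected $p$-values (Theorem \ref{thm:simes}). It requires a known lower bound on the null correlation matrix, for example on its smallest eigenvalue. There is no condition on the level, the dimension, the signs of the correlations, their sparsity or the largest eigenvalue. The correction multiplies a $p$-value by an explicit factor that tends to one as the $p$-value tends to zero. For these matrices and small thresholds, the factor $e$ is thus replaced by $1+o(1)$, which is the best possible. We do not settle the conjecture for uncorrected $p$-values and arbitrary matrices.

Our proof uses an idea of Wei (2026): tilted Gaussian measures can be ordered on symmetric convex sets, and the event of no earlier crossing should be such a set. The event that Simes' test does not reject is not convex, and Wei's factor $e$ is the price of replacing the counts by convex functions. We instead bound the counts by those of a Poisson process, for which that event is exactly a mixture of convex sets. The leave-one-out step follows Benjamini and Yekutieli (2001). Covariance-dependent corrections of two-sided $p$-values also appear in Ghosh and Sarkar (2026), who study the mean of the FDP.

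Section \ref{sec:est} treats a fixed threshold. Section \ref{sec:control} treats simultaneous bounds and contains the main results. The proofs are in the Appendix.

\section{Median unbiased estimation with two-sided tests}\label{sec:est}

\subsection{Notation}

We observe statistics $X_1,\ldots,X_m$ with $p$-values $p_i=2\{1-\Phi(|X_i|)\}$, and write $z_t=\Phi^{-1}(1-t/2)$. Let $\N$ index the true hypotheses, let $N=|\N|\geq1$ and let $\pi_0=N/m$. The vector $(X_i)_{i\in\N}$ is centered Gaussian, and its covariance matrix $\Sigma$ has unit diagonal. Nothing is assumed about the other statistics. Put
\[
V(t)=|\{i\in\N:p_i\leq t\}|,\qquad \overline V(t)=|\{1\leq i\leq m:p_i\geq1-t\}|.
\]
Following Hemerik et al.\ (2024), we call an estimate \emph{median unbiased} if it is an upper bound with probability at least $1/2$.

Throughout, $\Pi$ is the counting function of a Poisson process of rate one on $(0,\infty)$, with points $\Gamma_1<\Gamma_2<\cdots$. An independent copy is denoted by $\Pi'$.

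\subsection{The mirror estimate is not median unbiased}\label{sec:blocks}

The mirror estimate of $V(t)$ is $\overline V(t)$. It already fails in a familiar small problem.

\begin{example}[Three pairwise comparisons]
Test the three pairwise differences of three independent normal means with equal known variance, all means being equal. Then $X_j=r\cos(U-j\pi/3)$ up to sign, where $U$ is a uniform angle and $r^2/2$ is independent standard exponential. The middle value of the $|X_j|$ is $r\cos\varphi$, with $\varphi$ uniform on $[\pi/6,\pi/3]$. With $z=z_{1/2}$, Jensen's inequality gives
\[
\Prob\{V(1/2)>\overline V(1/2)\}=\E\exp\Big(-\frac{z^2}{2\cos^2\varphi}\Big)\geq\exp\Big(-\frac{2\sqrt3\,z^2}{\pi}\Big)>0.6 .
\]
On this event the estimate of $\pi_0$ of Storey (2002), with tuning parameter $1/2$, is at most $2/3$, although $\pi_0=1$.
\end{example}

For small thresholds we use the \emph{block model}. It has $n$ independent blocks of $b\geq2$ null statistics, with correlation $\rho_n<1$ within blocks, where
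\begin{equation}\label{eq:rho}
(1-\rho_n)\log n\to0\qquad(n\to\infty).
\end{equation}
Under \eqref{eq:rho}, the smallest $p$-values arrive in clusters of size $b$. The largest $p$-values correspond to statistics near zero, and these cluster only if $1-\rho_n$ is as small as $n^{-2}$. In between, for example when $1-\rho_n=(\log n)^{-2}$, the large $p$-values look independent while the small ones do not.

\begin{proposition}\label{prop:fixed}
For all $\eta>0$ and $t_0>0$ there are a block model and a threshold $t<t_0$ with $\Prob\{V(t)>\overline V(t)\}>1-e^{-1}-\eta$.
\end{proposition}

\subsection{Corrected $p$-values}

Our positive results use the following assumption.

\begin{assumption}\label{as}
There are known numbers $\delta_1,\ldots,\delta_m\in(0,1]$ such that $\Sigma-\operatorname{diag}(\delta_i:i\in\N)$ is positive semidefinite.
\end{assumption}

It holds with $\delta_i=\delta$ if the smallest eigenvalue of $\Sigma$ is at least $\delta$. It also holds in a Gaussian factor model with idiosyncratic variances at least $\delta_i$. The number of factors and their loadings may be arbitrary and unknown.

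Let $\xi$ and $Z$ be standard normal. For $z>0$, $y\in\mathbb R$ and $0<t<1$, define
\begin{equation}\label{eq:h}
\theta_\delta(z,y)=-\log\Prob\big(|y+\sqrt\delta\,\xi|<z\big),\qquad
h_\delta(t)=\E\,\theta_\delta\big(z_t,\sqrt{1-\delta}\,Z\big),
\end{equation}
and let $h_\delta(1)=\infty$. The \emph{corrected $p$-values} are $p_i^*=h_{\delta_i}(p_i)$. Each requires one integral over the real line. Values above one may be replaced by one. For $\delta=1$ the correction is $h_1(t)=-\log(1-t)$, and for every $\delta$ it is negligible in the tail.

\begin{proposition}\label{prop:h}
The function $h_\delta$ is a continuous increasing bijection from $(0,1)$ to $(0,\infty)$. If $z_t\geq2$, then
\[
1\leq \frac{h_\delta(t)}{t}\leq1+\frac{18z_t^3}{\delta}\,e^{-\delta z_t^2/4}.
\]
In particular, $h_\delta(t)/t=1+O(t^\eta)$ as $t\to0$, for every $\eta<\delta/2$.
\end{proposition}

The upper bound only serves to show the rate. In applications one computes \eqref{eq:h}.

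\subsection{A median unbiased estimate}

Write $V^*(s)=|\{i\in\N:p_i^*\leq s\}|$ and $R^*(s)=|\{1\leq i\leq m:p_i^*\leq s\}|$.

\begin{theorem}\label{thm:fixed}
Suppose Assumption \ref{as} holds. For every fixed $s>0$,
\[
\Prob\{V^*(s)<Ns+1/3\}\geq1/2.
\]
\end{theorem}

Hence $(ms+1/3)/\max\{R^*(s),1\}$ is median unbiased for the FDP at threshold $s$. Apart from the term $1/3$, this is the estimate on which BH is based, applied to the corrected $p$-values.

\section{Simultaneous control with two-sided tests}\label{sec:control}

\subsection{The mirror envelope is not valid}

Fix a range of thresholds $\mathbb T=[0,t_0]$, with $0<t_0<1$, and an intercept $c\geq0$. The default envelope of Hemerik et al.\ (2024, Section 3.4) is
\[
\tilde B(t)=\min\{m,\lfloor(t+c)\overline S\rfloor\},\qquad
\overline S=\sup_{t\in\mathbb T}\frac{\overline V(t)}{t+c},
\]
with $0/0=0$. The recommended intercept is $c=1/(2m)$. For a target $\gamma$, the method rejects at the largest threshold in $\mathbb T$ at which $\tilde B(t)$ is at most $\gamma$ times the number of rejections. We write $FDP_\gamma$ for the resulting FDP. Validity means that
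\[
\mathrm{err}=\Prob\{V(t)>\tilde B(t)\text{ for some }t\in\mathbb T\}
\]
is at most $1/2$. The refinements of $\tilde B$ in that paper are smaller, so they fail at least as often. For $a\geq0$, define
\[
Q(a)=\sup_{x>0}\frac{\Pi(x)}{x+a},\qquad Q'(a)=\sup_{x>0}\frac{\Pi'(x)}{x+a}.
\]

\begin{theorem}\label{thm:mirror}
Consider the block model with $b$ fixed, $n\to\infty$ and $mc\to a\in[0,\infty)$. In (i) and (ii), all hypotheses are true.
\begin{enumerate}
\item[(i)] If $a>0$ and $n^2(1-\rho_n)\to\infty$, then for every $b\geq2$,
\[
\mathrm{err}\to\Prob\{Q(a/b)>Q'(a)\}>1/2.
\]
As $b\to\infty$, this limit increases to $\E\{1/Q(a)\}$. The latter lies between $0.687$ and $0.689$ for the recommended value $a=1/2$, and it tends to $1$ as $a\to\infty$.
\item[(ii)] If $a=0$, $b=2$ and $n^2(1-\rho_n)\to\omega$, with $\omega>0$ sufficiently small, then $\mathrm{err}$ has a limit greater than $1/2$.
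\item[(iii)] Fix $\gamma\in(0,1)$ and $\eta>0$. There are $a$ and $b$ such that, in the setting of (i) with a fixed number of false hypotheses added,
\[
\liminf\Prob(FDP_\gamma>\gamma)>1-e^{-1}-\eta.
\]
\end{enumerate}
\end{theorem}

Thus no intercept of order $1/m$, including zero, makes the method valid. By (iii), it can fail even when $\gamma$ is chosen in advance.

In the block model the absolute statistics are multivariate totally positive (Karlin and Rinott, 1981), so Simes' inequality holds (Sarkar, 1998). The reason for (i) is simple. Clustering makes the intercept $b$ times less protective among the small $p$-values than among the large ones, and the mirror method treats the two ends alike.

\subsection{An exact Simes inequality}

Let $q^*_{(1)}\leq\cdots\leq q^*_{(N)}$ be the sorted corrected $p$-values of the true hypotheses.

\begin{theorem}\label{thm:simes}
Suppose Assumption \ref{as} holds. For every $N\geq1$ and $\alpha\in(0,1)$,
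\begin{equation}\label{eq:simes}
\Prob\big\{q^*_{(k)}\leq k\alpha/N\text{ for some }1\leq k\leq N\big\}\leq\alpha.
\end{equation}
The constant cannot be improved: if $\Sigma=I$ and all $\delta_i$ equal a fixed $\delta$, the left side tends to $\alpha$ as $N\to\infty$.
\end{theorem}

\emph{Idea of the proof.} Given the shared part $G$ of the noise, the null $p$-values are independent. Each is then the first point of a Poisson process whose cumulative intensity is $\theta_\delta$, a convex function of $G$. Adding the later points can only increase the counts, and $h_\delta$ is the mean of the enlarged count.

The superposed process is a time change of a single process $\Pi$. Given $\Pi$, the event that it stays below a boundary is therefore a symmetric convex set of values of $G$. A total positivity property of $\theta_\delta$ shows that the normalized intensity puts less mass on such a set at smaller thresholds. This takes the place of positive regression dependence in the usual proof of Simes' inequality.

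\subsection{Controlling the median and other quantiles}

For $\gamma\in(0,1]$, let $FDP^*_\gamma$ be the FDP of BH at level $\alpha\gamma$, applied to the corrected $p$-values.

\begin{corollary}\label{cor}
Suppose Assumption \ref{as} holds. With probability at least $1-\alpha$, the following statements hold together:
\begin{enumerate}
\item[(i)] $V^*(s)\leq Ns/\alpha$ for all $s>0$;
\item[(ii)] $FDP^*_\gamma\leq\pi_0\gamma$ for all $\gamma\in(0,1]$;
\item[(iii)] the closed testing bounds of Goeman et al.\ (2019), computed at level $\alpha$ from the corrected $p$-values, are correct for all subsets of hypotheses.
\end{enumerate}
\end{corollary}

With $\alpha=1/2$ we obtain flexible mFDP control for two-sided tests: correct the $p$-values and run BH at level $\gamma/2$. The user may choose $\gamma$ from the data and may report several values. The bounds in (iii) also adapt to the number of true hypotheses. Smaller $\alpha$ gives higher confidence by the same recipe, which the mirror method does not offer.

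\section{Discussion}

The validity of the mirror method for one-sided tests comes from an exact symmetry. Theorem \ref{thm:mirror} shows that Gaussianity does not restore it for two-sided tests. The large $p$-values can be blind to dependence that strongly affects the small ones.

Theorem \ref{thm:simes} gives a replacement with a finite-sample guarantee under dense, unknown correlation. It has two costs. First, flexible mFDP control uses BH at level $\gamma/2$ rather than $\gamma$. By the last part of the theorem, a linear envelope through the origin cannot avoid this factor. Second, it requires the numbers $\delta_i$, and the correction grows without bound as they tend to zero. When no useful lower bound on $\Sigma$ is known, the inequality of Wei (2026) is the appropriate tool.

We have not proved that the correction is necessary, and the conjecture that uncorrected two-sided Gaussian $p$-values always satisfy Simes' inequality remains open. Our counterexamples at small thresholds use correlations close to one. It is also open whether the mirror method is valid at such thresholds when the smallest eigenvalue is bounded away from zero.

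\appendix
\section{Proofs of results}

We use four known facts.
\begin{enumerate}
\item[(F1)] Integrating a log-concave function over some of its variables gives a log-concave function (Pr\'ekopa, 1973).
\item[(F2)] If $f$ is finite and convex and $G$ is a standard Gaussian vector, then $f(G)$ is distributed as $g(W)$, with $g$ convex and nondecreasing and $W$ standard normal (Ehrhard, 1983). Hence $\Prob\{f(G)\leq\E f(G)\}\geq1/2$ (Kwapie\'n, 1994).
\item[(F3)] The median of $\Gamma_k$ exceeds $k-1/3$ (Chen and Rubin, 1986).
\item[(F4)] For $0<u<1$ and $a\geq0$, the waiting time formula for the M/D/1 queue (Crommelin, 1932) reads
\[
\Prob(\Gamma_k+a\geq ku\text{ for all }k\geq1)=(1-u)\sum_{j=0}^{\lfloor a/u\rfloor}\frac{(ju-a)^j}{j!}\,e^{a-ju}.
\]
For $a=0$ this equals $1-u$.
\end{enumerate}

\subsection{Proof of Proposition \ref{prop:h}}

\begin{proof}
We have
\[
\Prob(|y+\sqrt\delta\xi|<z)=e^{-y^2/(2\delta)}\,\E\big\{\cosh(y\xi/\sqrt\delta)\,\ind(|\sqrt\delta\xi|<z)\big\}.
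\]
Therefore
\begin{equation}\label{eq:quad}
\theta_\delta(z,y)\leq\theta_\delta(z,0)+y^2/(2\delta),
\end{equation}
and $h_\delta$ is finite. For each $y$, the function $\theta_\delta(\cdot,y)$ decreases continuously and strictly from $\infty$ to $0$. The first claim follows by monotone and dominated convergence.

Let $z=z_t\geq2$, $Y=\sqrt{1-\delta}Z$, $\theta=\theta_\delta(z,Y)$ and $P=1-e^{-\theta}$. Then $\E P=t$ and $\theta=\sum_{j\geq1}P^j/j$. Comparing power series gives
\[
0\leq\theta-P\leq P^2(1/2+\theta).
\]
The left inequality gives $h_\delta(t)\geq t$.

Next, $\E P^2=\Prob(|X|\geq z,|X'|\geq z)$ for standard normals $X,X'$ with correlation $1-\delta$. On this event $|X+X'|$ or $|X-X'|$ is at least $2z$. Both $X+X'$ and $X-X'$ have variance at most $4-2\delta$, so $\E P^2\leq2\exp\{-z^2/(2-\delta)\}$.

By \eqref{eq:quad}, $1/2+\theta\leq1+Y^2/(2\delta)$. Since $\|Z^2\|_r\leq2r$, the $L^r$ norm of the right side is at most $2z^2/\delta$ for $r=z^2$. H\"older's inequality and $P\leq1$ now give
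\[
h_\delta(t)-t\leq\frac{2z^2}{\delta}(\E P^2)^{1-1/z^2}
\leq\frac{4ez^2}{\delta}e^{-z^2/(2-\delta)}
\leq\frac{4ez^2}{\delta}e^{-z^2/2-\delta z^2/4}.
\]
Finally, $t\geq2\phi(z)z/(1+z^2)$ implies $e^{-z^2/2}\leq1.57zt$, and $4e\cdot1.57<18$.
\end{proof}

\subsection{A Poisson representation}

Under Assumption \ref{as} we may write $X_i=Y_i+\sqrt{\delta_i}\,\xi_i$ for $i\in\N$. Here $Y_i=a_i^\top G$ has variance $1-\delta_i$, the vector $G$ is standard Gaussian, and the $\xi_i$ are standard normals, independent of each other and of $G$. For $s>0$, let $z_i(s)$ be the value of $z_t$ at $t=h_{\delta_i}^{-1}(s)$. Put
\[
\lambda_i(s,y)=\theta_{\delta_i}(z_i(s),y),\qquad \Lambda_s(G)=\sum_{i\in\N}\lambda_i(s,Y_i).
\]
By the definition of $h_\delta$, we have $\E\lambda_i(s,Y_i)=s$, so $\E\Lambda_s(G)=Ns$. By (F1), $\Lambda_s$ is a convex function of $G$. It is also even.

\begin{lemma}\label{lem:poisson}
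There is a coupling with $V^*(s)\leq M(s)$ for all $s$, where the process $M$ is distributed as $s\mapsto\Pi(\Lambda_s(G))$, with $\Pi$ independent of $G$.
\end{lemma}

\begin{proof}
Given $G$, the null $p_i^*$ are independent, and $\Prob(p_i^*>s\mid G)=\exp\{-\lambda_i(s,Y_i)\}$. They are thus distributed as the first points of independent Poisson processes with cumulative intensities $\lambda_i(\cdot,Y_i)$. Let $M$ count all points of these processes. Given $G$, it is a Poisson process with cumulative intensity $\Lambda_s(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

\begin{proof}
Let $k=\lceil Ns+1/3\rceil$. By Lemma \ref{lem:poisson}, it suffices to show that $\Prob\{\Lambda_s(G)<\Gamma_k\}\geq1/2$, because on this event $\Pi(\Lambda_s(G))\leq k-1<Ns+1/3$.

The variable $\Gamma_k$ is distributed as half the squared norm of a standard Gaussian vector in $\mathbb R^{2k}$. By (F2), we may take $\Gamma_k=g(W)$, with $g$ convex and nondecreasing and $W$ a standard normal independent of $G$. Then $g(w)\geq g(0)+\beta w$ for some $\beta\geq0$. By (F3), $g(0)>k-1/3\geq Ns$.

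The function $\Lambda_s(G)-\beta W$ is convex in $(G,W)$ and has mean $Ns$. By (F2), it is at most $Ns$ with probability at least $1/2$. In that case $\Lambda_s(G)<g(0)+\beta W\leq\Gamma_k$.
\end{proof}

\subsection{Ordering of the intensities}

\begin{lemma}\label{lem:tp}
If $z>z'>0$, then $\theta_\delta(z,y)/\theta_\delta(z',y)$ is nondecreasing in $|y|$.
\end{lemma}

\begin{proof}
By scaling and symmetry, we may take $\delta=1$ and $y>0$. Let $T\sim N(y,1)$ and write
\[
F(z)=\Prob(|T|<z),\qquad f(z)=F'(z)=2\phi(z)e^{-y^2/2}\cosh(zy),\qquad r=f/F.
\]
Primes denote derivatives in $z$. Then $\theta_1(z,y)=\int_z^\infty r(v,y)\,dv$. We first show that
\begin{equation}\label{eq:tp}
\partial_z\partial_y\log r\geq0.
\end{equation}

Put $\psi(z)=z\tanh(zy)$ and
\[
\mu(z)=\E\big(T\,\big|\,|T|<z\big)=\frac1{F(z)}\int_0^z\psi(v)f(v)\,dv.
\]
We have $\partial_y\log f=\psi-y$ and $\partial_y\log F=\mu-y$. Hence $\partial_y\log r=w$, where $w=\psi-\mu\geq0$. Since $\mu'=rw$, inequality \eqref{eq:tp} is equivalent to
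\begin{equation}\label{eq:rw}
rw\leq\psi'=\tanh u+u\sech^2u,\qquad u=zy.
\end{equation}

\emph{Case 1: $u\tanh u\leq1$.} For $0\leq v\leq z$,
\[
\psi''(v)=2y\sech^2(vy)\{1-vy\tanh(vy)\}\geq0,
\]
so $\psi'(v)\leq\psi'(z)$. By (F1), $F$ is log-concave, so $F(v)\leq F(z)e^{-r(z)(z-v)}$. Integration by parts gives
\[
w(z)=\frac1{F(z)}\int_0^z\psi'(v)F(v)\,dv\leq\frac{\psi'(z)}{r(z)},
\]
which is \eqref{eq:rw}.

\emph{Case 2: $u\tanh u>1$.} Direct integration gives
\[
\mu=y-\frac{\phi(z-y)-\phi(z+y)}{F(z)}=y-r\tanh u.
\]
The derivative of $\mu$ in $y$ is the conditional variance of $T$ given $|T|<z$, so it is nonnegative. Using $\partial_yr=rw$, we get
\[
0\leq\partial_y\mu=1-rw\tanh u-rz\sech^2u.
\]
Thus $rw\leq\coth u$. Moreover, $\coth u-\tanh u=\sech^2u/\tanh u\leq u\sech^2u$ in this case. This proves \eqref{eq:rw}.

By \eqref{eq:tp}, the ratio $r(v,y)/r(z,y)$ is nonincreasing in $y$ for $v<z$ and nondecreasing in $y$ for $v>z$. Therefore
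\[
\frac{\theta_1(z',y)}{\theta_1(z,y)}=1+\frac{\int_{z'}^z r(v,y)/r(z,y)\,dv}{\int_z^\infty r(v,y)/r(z,y)\,dv}
\]
is nonincreasing in $y$.
\end{proof}

The next lemma is the analogue, for our intensities, of the ordering used by Wei (2026).

\begin{lemma}\label{lem:order}
If $K=-K$ is convex and $0<s<s'$, then
\[
\E\{\Lambda_s(G)\ind(G\in K)\}/s\leq\E\{\Lambda_{s'}(G)\ind(G\in K)\}/s'.
\]
\end{lemma}

\begin{proof}
It suffices to treat one summand. Put $d(y)=\lambda_i(s,y)/s-\lambda_i(s',y)/s'$, so that $\E\,d(Y_i)=0$. If $a_i=0$, then $d(Y_i)=0$ and there is nothing to prove.

Otherwise, let $\ell(y)=\Prob(G\in K\mid Y_i=y)$. This function is even, and it is log-concave by (F1). Hence it is nonincreasing in $|y|$. Since $z_i(s)>z_i(s')$, Lemma \ref{lem:tp} and $\E\,d(Y_i)=0$ give a $y_0\geq0$ such that $d\leq0$ for $|y|<y_0$ and $d\geq0$ for $|y|>y_0$. Thus
\[
\E\{d(Y_i)\ind(G\in K)\}=\E\big[d(Y_i)\{\ell(Y_i)-\ell(y_0)\}\big]\leq0.\qedhere
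\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:simes}}

\begin{proof}
For $1\leq k\leq N$, put
\[
s_k=k\alpha/N,\qquad M_k=\Pi(\Lambda_{s_k}(G)),\qquad L_k=\Lambda_{s_k}(G)/(Ns_k).
\]
Then $\E L_k=1$. Let $J$ be the largest $k\leq N$ with $M_k\geq k$, with $J=0$ if there is none. By Lemma \ref{lem:poisson}, the left side of \eqref{eq:simes} is at most $\Prob(J\geq1)$.

Let $J^+\geq1$ be the largest $k\leq N$ with $M_k+1\geq k$. Given $G$, the variable $M_k$ is Poisson and is independent of the increments $M_l-M_k$ for $l>k$. The event $\{J=k\}$ depends only on $M_k$ and these increments. For a Poisson variable $A$ we have $\E\{Ag(A)\}=\E A\cdot\E g(A+1)$. It follows that
\[
\E\{M_k\ind(J=k)\mid G\}=\Lambda_{s_k}(G)\,\Prob(J^+=k\mid G).
\]
Since $M_k\geq k$ on $\{J=k\}$,
\begin{equation}\label{eq:loo}
\Prob(J\geq1)\leq\sum_{k=1}^N\frac{\E\{M_k\ind(J=k)\}}{k}
=\alpha\sum_{k=1}^N\E\{L_k\ind(J^+=k)\}.
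\end{equation}
Summation by parts shows that the last sum equals
\begin{equation}\label{eq:abel}
\E L_N+\sum_{k=1}^{N-1}\E\{(L_k-L_{k+1})\ind(J^+\leq k)\}.
\end{equation}
For $k\geq1$,
\[
\{J^+\leq k\}=\{M_l\leq l-2\text{ for }k<l\leq N\}
=\{\Lambda_{s_l}(G)<\Gamma_{l-1}\text{ for }k<l\leq N\}.
\]
Given $\Pi$, this is a symmetric convex set of values of $G$. As $\Pi$ and $G$ are independent, Lemma \ref{lem:order} shows that every term of the sum in \eqref{eq:abel} is nonpositive. Thus \eqref{eq:abel} is at most $1$, and \eqref{eq:loo} proves \eqref{eq:simes}.

If $\Sigma=I$ and $\delta$ is fixed, Proposition \ref{prop:h} implies that $(Nq^*_{(k)})_{k\leq K}$ converges in distribution to $(\Gamma_k)_{k\leq K}$ for each $K$. The lower limit of the left side of \eqref{eq:simes} is therefore at least $\Prob(\Gamma_k\leq k\alpha\text{ for some }k\leq K)$. By (F4), this tends to $\alpha$ as $K\to\infty$.
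\end{proof}

\subsection{Proof of Corollary \ref{cor}}

\begin{proof}
Suppose that the event in \eqref{eq:simes} does not occur. If $V^*(s)=k\geq1$, then $k\alpha/N<q^*_{(k)}\leq s$, which gives (i).

If BH at level $\alpha\gamma$ makes $R\geq1$ rejections, its threshold is $s=\alpha\gamma R/m$. By (i), at most $\pi_0\gamma R$ of the rejections are false, which gives (ii).

Finally, the local Simes test does not reject the intersection of all true hypotheses. On that event all closed testing bounds are correct (Goeman and Solari, 2011), which gives (iii).
\end{proof}

\subsection{Poisson limits in the block model}

Let $S=\sup_{t\in\mathbb T}V(t)/(t+c)$. Since $V(t)$ is an integer and is at most $m$, we have $\mathrm{err}=\Prob(S>\overline S)$. Let $D_1,D_2,\ldots$ be standard normals, independent of everything else. For $\varepsilon\geq0$, define
\[
M_\varepsilon(x)=\frac12\sum_{k\geq1}\Big\{\ind\big(\Gamma_k'+\varepsilon|D_k|\leq x\big)+\ind\big(\big|\Gamma_k'-\varepsilon|D_k|\big|\leq x\big)\Big\},\qquad
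I_\varepsilon=\inf_{x>0}\frac{x}{M_\varepsilon(x)},
\]
where the $\Gamma_k'$ are the points of $\Pi'$.

\begin{lemma}\label{lem:limit}
Consider the block model with all hypotheses true, $b$ fixed, $n\to\infty$ and $mc\to a$.
\begin{enumerate}
\item[(a)] If $n^2(1-\rho_n)\to\infty$, then $(V(x/m),\overline V(x/m))$ converges in distribution, as a pair of point processes, to $(b\Pi(x/b),\Pi'(x))$. Jointly with this, $(S/m,\overline S/m)$ converges to $(Q(a/b),Q'(a))$.
\item[(b)] If $b=2$, $a=0$ and $n^2(1-\rho_n)\to\pi\varepsilon^2$, then $(S/m,\overline S/m)$ converges in distribution to $(Q(0),1/I_\varepsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L>0$. We first consider the points $mp_i$ and $m(1-p_i)$ that lie in $[0,L]$. Each block contributes such points with probability $O(1/n)$, and the blocks are independent. The contributing blocks therefore have a Poisson limit, and it suffices to find the limiting contribution of one block.

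Let $i\neq j$ belong to one block and condition on $mp_i\leq L$. Then $|X_i|=z+O_P(1/z)$, where $z=z_{L/m}\sim\sqrt{2\log n}$. With $W$ an independent standard normal, \eqref{eq:rho} gives
\[
X_j-X_i=-(1-\rho_n)X_i+\sqrt{1-\rho_n^2}\,W=o_P(1/z).
\]
The logarithm of the normal tail probability has derivative $O(z)$ here, so $p_j/p_i\to1$ in probability. The small $p$-values thus converge to clusters of $b$ equal points, arriving at rate $1/b$. A block that contributes such a cluster contributes no point $m(1-p_j)\leq L$, with conditional probability tending to one. The two limit processes are therefore independent.

Near zero, $1-p_i\sim\sqrt{2/\pi}\,|X_i|$. The density of $(X_i,X_j)$ is at most $\{2\pi\sqrt{1-\rho_n^2}\}^{-1}$. In case (a), the probability that both $m(1-p_i)$ and $m(1-p_j)$ are at most $L$ is therefore $O\{n^{-2}(1-\rho_n)^{-1/2}\}=o(1/n)$. The large $p$-values then converge to single points arriving at rate one.

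In case (b), write the two statistics of a block as $A\pm B$, with $A$ and $B$ independent normals of variances $(1+\rho_n)/2$ and $(1-\rho_n)/2$. Over the blocks, the points $n\sqrt{2/\pi}\,|A|$ converge to a Poisson process of rate one. Also $n\sqrt{2/\pi}\,B$ converges to $N(0,\varepsilon^2)$. Hence $\overline V(x/m)$ converges to $2M_\varepsilon(x/2)$.

It follows that the suprema defining $S/m$ and $\overline S/m$ converge when restricted to $t\leq L/m$. If $a=0$, this uses that the limit processes have no point at zero.

It remains to treat $t>L/m$. Split the $p$-values into $b$ groups, each containing one member of every block. Within a group they are independent and uniform, so the number below $t$, divided by $nt$, is a reverse martingale with mean one. Doob's inequality gives
\[
\Prob\Big\{\sup_{t\geq L/m}\frac{V(t)}{mt}>1+\eta\Big\}\leq\frac{b^2}{L\eta^2},
\]
and the same holds for $\overline V$. Each limiting supremum over $(0,\infty)$ is at least one, by the strong law of large numbers. Letting $L\to\infty$ and then $\eta\to0$ finishes the proof.
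\end{proof}

\subsection{Proof of Proposition \ref{prop:fixed}}

\begin{proof}
Fix $u\in(0,1)$ and take $t=ub/m$ and $1-\rho_n=(\log n)^{-2}$. By Lemma \ref{lem:limit}(a),
\[
\Prob\{V(t)>\overline V(t)\}\to\Prob\{b\Pi(u)>\Pi'(ub)\}\geq(1-e^{-u})\,\Prob\{\Pi'(ub)<b\}.
\]
The last probability tends to one as $b\to\infty$. Choose $u$ close to one, then $b$ large, and then $n$ large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mirror}}

\begin{proof}
Almost surely $\Gamma_k/k\to1$ and $\liminf(\Gamma_k-k)=-\infty$. Hence $Q(a)=\max_k k/(\Gamma_k+a)$ exceeds one and is attained, and its distribution has no atoms. By (F4), $1/Q(0)$ is uniform on $(0,1)$.

\emph{Proof of (i).} The convergence follows from Lemma \ref{lem:limit}(a). Since $Q(a)$ and $Q'(a)$ are independent with the same atomless law, the limit equals
\[
1/2+\Prob\{Q(a)\leq Q'(a)<Q(a/b)\}.
\]
We have $Q(a/b)>Q(a)$ almost surely. An atomless law gives positive mass to every interval $(x,x+\eta)$, for almost every $x$ under that law. The last probability is therefore positive.

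As $b\to\infty$, $Q(a/b)$ increases to $Q(0)$. The limit thus increases to
\[
\Prob\{Q(0)>Q'(a)\}=\E\{1/Q(a)\}=\int_0^1H_a(u)\,du,
\]
where $H_a(u)$ is the probability in (F4). For each $u<1$ we have $H_a(u)\to1$ as $a\to\infty$, so the integral tends to one.

For $a=1/2$, (F4) gives
\[
H_{1/2}(u)=\begin{cases}(1-u)e^{1/2},&1/2\leq u<1,\\[2pt]
(1-u)\{e^{1/2}-(1/2-u)e^{1/2-u}\},&1/4\leq u\leq1/2.\end{cases}
\]
The integrals over these two intervals are
\[
\frac{e^{1/2}}8=0.20609\ldots,\qquad
\frac{5e^{1/2}}{32}-\frac{19e^{1/4}}{16}+\frac32=0.23283\ldots.
\]
On $(0,1/4)$ we have $0.995<H_{1/2}(1/4)\leq H_{1/2}(u)\leq1$. The total therefore lies between $0.687$ and $0.689$.

\emph{Proof of (ii).} Let $\omega=\pi\varepsilon^2$. Since $M_\varepsilon(x)/x\to1$, we have $I_\varepsilon\leq1$. By Lemma \ref{lem:limit}(b),
\[
\mathrm{err}\to\Prob\{1/Q(0)<I_\varepsilon\}=\E I_\varepsilon .
\]
Also $I_0=\min_k\Gamma'_k/k$ and $\E I_0=1/2$. We show that $\E I_\varepsilon>\E I_0$ for small $\varepsilon>0$.

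Put $C=\sup_k|D_k|/k$, which is integrable because $\E C^2\leq\sum_kk^{-2}$. Since $\Gamma_j'\geq jI_0$, both points of the $j$th pair are at least $(1-\varepsilon C/I_0)\Gamma_j'$. If $k-1<M_\varepsilon(x)\leq k$, then some pair with index $j\geq k$ has a point in $[0,x]$. Consequently
\begin{equation}\label{eq:pair}
x\geq(1-\varepsilon C/I_0)^+\,\Gamma_k'.
\end{equation}
In particular, $I_\varepsilon\geq I_0-\varepsilon C$.

Almost surely the minimum $I_0<1$ is attained at a unique index $K$, and $\inf_{k\neq K}\Gamma_k'/k>I_0$. Fix such an outcome. By \eqref{eq:pair}, for small $\varepsilon$ the ratio $x/M_\varepsilon(x)$ exceeds $I_0$ by a fixed positive amount whenever $M_\varepsilon(x)\neq K$. This includes the case $M_\varepsilon(x)=K-1/2$.

For small $\varepsilon$, all pairs with index above $K$ lie to the right of $\Gamma_K'+\varepsilon|D_K|$. Then $M_\varepsilon(x)=K$ requires $x\geq\Gamma'_K+\varepsilon|D_K|$. Hence $I_\varepsilon\geq I_0+\varepsilon|D_K|/K$ for all sufficiently small $\varepsilon$. By Fatou's lemma,
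\[
\liminf_{\varepsilon\downarrow0}\frac{\E I_\varepsilon-1/2}{\varepsilon}\geq\E\big(|D_K|/K\big)>0 .
\]

\emph{Proof of (iii).} Add $k=\lceil b(1-\gamma)/\gamma\rceil-1$ false hypotheses. Take their means so large that their $p$-values are below $m^{-2}$ with probability tending to one. They do not affect the limits in Lemma \ref{lem:limit}(a). By the choice of $k$,
\[
b/(b+k)>\gamma,\qquad\gamma(b+k)>b-1.
\]
Let $t$ be the $b$th smallest null $p$-value. With probability tending to one, $t\in\mathbb T$ and at least $b+k$ $p$-values are at most $t$. Moreover,
\[
\tilde B(t)\leq(t+c)\overline S\to(b\Gamma_1+a)Q'(a)
\]
in distribution. If $\tilde B(t)\leq b-1$, the method therefore rejects at least $b$ true hypotheses, and $FDP_\gamma\geq b/(b+k)>\gamma$. Thus
\[
\liminf\Prob(FDP_\gamma>\gamma)\geq\Prob\{(\Gamma_1+a/b)Q'(a)<1-1/b\}.
\]
As $b\to\infty$, the right side tends to $\E\{1-e^{-1/Q(a)}\}$. This tends to $1-e^{-1}$ as $a\to\infty$.
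\end{proof}

\end{document}
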